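\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Equivariant genera of strongly invertible knots]
{The range and the complexity of the equivariant genera of strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strongly invertible knot, invariant Seifert surface, equivariant genus, NP-hardness}

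\begin{abstract}
A strongly invertible knot has two equivariant genera, one for each half of the axis.
We prove that, for nontrivial knots, the only relation among these two numbers and the
usual genus is that the usual genus is the smallest, and that every such triple is realized by
infinitely many hyperbolic knots. In particular, both equivariant genera can be arbitrarily
large for knots of genus one. We also prove that the gap between the equivariant genus and the
genus can encode the vertex cover number of any graph, so that computing the equivariant genus is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in $S^3$ which is preserved by a rotation of finite order. If the axis misses $K$,
then by a theorem of Edmonds \cite{Edmonds} the rotation also preserves some minimal genus Seifert surface.
The situation is different for a half-turn $h$ whose axis $\Fix(h)$ meets $K$ in two points.
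Such an $h$ is a {\it strong inversion}, and $(K,h)$ is a {\it strongly invertible knot}.
The two points cut the axis into arcs $\delta$ and $\delta^c$, and an $h$-invariant Seifert surface
meets the axis in exactly one of them. Following Hirasawa, Hiura and Sakuma \cite{HHS1}, we call
$(K,h,\delta)$ a {\it marked strongly invertible knot}.

\begin{definition}
The {\it equivariant genus} $g(K,h,\delta)$ is the least genus of a Seifert surface $S$ for $K$ with
$h(S)=S$ and $S\cap\Fix(h)=\delta$. The {\it genus triple} of $(K,h,\delta)$ is
\[
\bigl(g(K),\ g(K,h,\delta),\ g(K,h,\delta^c)\bigr).
\]
\end{definition}

Such surfaces always exist \cite{Boyle-Issa, HHS1}. It is proved in \cite[Theorem 1.2]{HHS1} that
the gap $g(K,h,\delta)-g(K)$ takes every non-negative integer value. In the sequel \cite{HHS2},
the same authors computed the equivariant genera of all $2$-bridge knots. They deduced that
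$(g(K),g(K,h,\delta))$ can be any pair $(g,a)$ with $1\le g\le a$, and that the difference of
the two equivariant genera can be any integer \cite[Corollaries 1.3 and 1.4]{HHS2}.
In all these examples, however, the smaller of the two equivariant genera is at most $2g(K)$
\cite[Theorem 2.4]{HHS2}. Our first theorem determines all genus triples.

\begin{theorem}\label{thm:main}
A triple $(g,a,b)$ of non-negative integers is the genus triple of a marked strongly invertible knot
if and only if
\[
g=a=b=0\qquad\text{or}\qquad 1\le g\le\min(a,b).
\]
In the second case it is realized by infinitely many distinct hyperbolic knots.
\end{theorem}

Thus no analogue of Edmonds' theorem survives, even if we allow the choice of the half-axis and
an arbitrary loss depending on the genus.

\begin{corollary}
For every $n$ there is a hyperbolic strongly invertible knot $(K,h)$ of genus one
such that every $h$-invariant Seifert surface for $K$ has genus at least $n$.
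\end{corollary}

Our second theorem shows that the gap is also hard to compute.
For a finite graph $G$, let $\tau(G)$ be the {\it vertex cover number}, the least size of a set of vertices meeting every edge.
A diagram of $(K,h)$ is {\it transvergent} if $h$ is the half-turn about a line in the plane of the diagram.
By the degree of the Alexander polynomial $\Delta_K$ we mean its breadth.

\begin{theorem}\label{thm:graph}
There is a polynomial time algorithm which, given a connected simple graph $G$ with at least one edge,
produces a transvergent diagram of a marked strongly invertible knot $(K,h,\delta)$ such that
\[
\deg\Delta_K=2g(K)\qquad\text{and}\qquad g(K,h,\delta)-g(K)=2\tau(G).
\]
\end{theorem}

\begin{corollary}\label{cor:NP}
Given a transvergent diagram of $(K,h,\delta)$ and an integer $n$, it is NP-hard to decide whether
$g(K,h,\delta)\le n$. This remains true for knots with $\deg\Delta_K=2g(K)$.
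\end{corollary}

In \cite[Question 6.1]{HHS1} it is asked whether some computable algebraic invariant estimates, or even determines,
the equivariant genus. By Corollary \ref{cor:NP}, no invariant computable in polynomial time determines it, unless
$\mathrm{P}=\mathrm{NP}$.

Both proofs rest on \cite[Theorem 1.4]{HHS1}, which confines an optimal invariant surface to the region between
a minimal genus Seifert surface and its image under $h$. The method of cutting this region along disks and passing to the
quotient is taken from \cite{HHS2}. What we add is a construction in which the quotient of one region is an arbitrary handlebody
with a curve on its boundary, while the other region can be controlled at the same time.
For a solid torus this leads to the one-sided surfaces of Bredon and Wood \cite{Bredon-Wood}.
For a thickened graph it leads to an optimization over state surfaces, similar to the one used by Adams and Kindred
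\cite{Adams-Kindred} for alternating links.

The paper is arranged as follows. Section \ref{sec:basic} collects basic facts, and
Section \ref{sec:construction} gives the construction. Section \ref{sec:genus-one} treats knots of genus one.
Theorems \ref{thm:main} and \ref{thm:graph} are proved in Sections \ref{sec:proof-main} and \ref{sec:proof-graph}.
In Section \ref{sec:complexity} we deduce Corollary \ref{cor:NP}, compare it with earlier work, and
state what remains open.

\section{Basic facts concerning invariant Seifert surfaces}\label{sec:basic}

We fix a half-turn $h$ of $S^3$. Let $\pi:S^3\to S^3/h\cong S^3$ be the projection, and let $O=\pi(\Fix(h))$, an unknot.
As in \cite{HHS1}, we put $k=\pi(K)$, $\check\delta=\pi(\delta)$, $\check\delta^c=\pi(\delta^c)$ and
$\check K=k\cup\check\delta$. Any arc $k$ which meets $O$ exactly in its endpoints lifts to a strongly invertible knot.
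If $S$ is an invariant Seifert surface containing $\delta$, then $\chi(S)=2\chi(\pi(S))-1$, so that
\begin{equation}\label{eq:genus}
g(S)=1-\chi(\pi(S)).
\end{equation}
Corners will be rounded without comment.

\begin{definition}
A {\it chamber} for $(K,h,\delta)$ is a compact $h$-invariant $3$-manifold $M\subset S^3$ such that
$M\cap\Fix(h)=\delta$ and $\partial M=F\cup h(F)$, where $F$ is a Seifert surface for $K$ with $F\cap h(F)=K$.
We call $F$ a {\it wall} of $M$. The chamber is {\it minimal} if $g(F)=g(K)$.
\end{definition}

The closure $M^c$ of the complement of $M$ is a chamber for $(K,h,\delta^c)$ with the same walls.
Chambers appear in \cite{HHS2} as invariant sutured manifolds, and they are real sutured manifolds in the sense of \cite{BGX}.
In this language, \cite[Theorem 1.4]{HHS1} reads as follows.

\begin{theorem}[Hirasawa--Hiura--Sakuma]\label{thm:HHS}
If $M$ is a minimal chamber for $(K,h,\delta)$, then $g(K,h,\delta)$ is attained by an invariant Seifert surface
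whose interior is disjoint from $\partial M$.
\end{theorem}

Let $Z$ be a compact $3$-manifold and $\gamma\subset Z$ a link which meets $\partial Z$ in a union of arcs and circles.
A {\it spanning surface} for $(Z,\gamma)$ is a compact surface $\Sigma\subset Z$, orientable or not and
without closed components, such that $\partial\Sigma=\gamma$ and $\Sigma\cap\partial Z=\gamma\cap\partial Z$.
We write $\chi(Z,\gamma)$ for the largest Euler characteristic of a spanning surface, and call a surface attaining it
{\it optimal}. Note that $\chi(Z,\gamma)$ is at most the number of components of $\gamma$.

\begin{lemma}\label{lem:chamber}
If $M$ is a minimal chamber for $(K,h,\delta)$, then
\[
g(K,h,\delta)=1-\chi(\pi(M),\check K).
\]
\end{lemma}

\begin{proof}
The surface given by Theorem \ref{thm:HHS} contains $\delta$, so it lies in $M$ and projects to a spanning surface for
$(\pi(M),\check K)$. Conversely, the preimage $S$ of any such spanning surface is a connected invariant surface
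with $\partial S=K$ and $S\cap\Fix(h)=\delta$. The union of $S$ and a wall is a closed surface embedded in $S^3$, so $S$ is orientable.
Now apply \eqref{eq:genus}.
\end{proof}

Let $D\subset Z$ be a disjoint union of properly embedded disks, and suppose that $D\cap\gamma$ consists of $2j$
points at which $\partial D$ crosses $\gamma\cap\partial Z$. A {\it state} is a system $s$ of $j$ disjoint
proper arcs in $D$ joining these points. Let $Z|D$ be the result of cutting $Z$ along $D$, and let
$\gamma_s\subset Z|D$ consist of the pieces of $\gamma$ and two copies of $s$.

\begin{lemma}\label{lem:cut}
$\chi(Z,\gamma)=\max_s\chi(Z|D,\gamma_s)-j$.
\end{lemma}

\begin{proof}
A spanning surface for $(Z|D,\gamma_s)$ can be glued up along the $j$ arcs of $s$, which gives the inequality $\ge$.
For the converse, take an optimal $\Sigma$ transverse to $D$. Suppose that $\Sigma\cap D$ contains a circle, and
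perform surgery on $\Sigma$ along an innermost one. This raises $\chi$ by $2$ and creates at most one closed component.
Discarding that component lowers $\chi$ by at most $2$. We may therefore assume that $\Sigma\cap D$ is a state, and cut along it.
\end{proof}

To {\it attach a product handle} to $(Z,\gamma)$ is to attach a $1$-handle along two small disks centered on $\gamma\cap\partial Z$,
and to replace the arcs of $\gamma$ in these disks by two arcs running along the handle.
The cocore has only one state, so by Lemma \ref{lem:cut} this operation lowers $\chi(Z,\gamma)$ by exactly $1$.

By Thurston's theorem \cite{Thurston}, a nontrivial knot is hyperbolic unless it is a torus knot or a satellite knot.
We will exclude satellite knots by the following lemma.

\begin{lemma}\label{lem:torus}
Let $M$ be a minimal chamber for $(K,h,\delta)$, and suppose that neither $M$ nor $M^c$ contains an incompressible torus.
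If $K$ is a satellite knot, then there is a torus $T\subset S^3\setminus K$, transverse to $\partial M$, with the following properties.
\begin{enumerate}
\item $T\cap\partial M$ is non-empty, and each of its components is essential in $\partial M$ and not parallel to $K$.
\item The components of $T\cap M$ and $T\cap M^c$ are incompressible annuli which are not boundary-parallel in $M$ and $M^c$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Isotope an essential torus $T$ in $S^3\setminus K$ to minimize the number of components of $T\cap\partial M$.
This number is positive by hypothesis. The walls are incompressible, so each component is essential in $T$ and in $\partial M$.

Suppose that some component is parallel to $K$, and let $x$ be one adjacent to $K$. The annulus between $K$ and $x$ lies in
the solid torus $J\supset K$ bounded by $T$. If $x$ winds $u$ times longitudinally and $v$ times meridionally on $\partial J$,
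then $\lk(K,x)=\pm uv$. Since $x$ lies in a Seifert surface, $uv=0$. So $x$ is a meridian or a longitude of $J$, and $K$ is trivial or a core of $J$.
Both are impossible, which proves (1).

If an annulus in (2) were parallel to an annulus in $\partial M$, then the latter would miss $K$ by (1),
and we could reduce $T\cap\partial M$.
\end{proof}

\section{Handlebodies and strongly invertible knots}\label{sec:construction}

Let $U\subset S^3/h$ be a handlebody disjoint from $O$, and let $V$ be the closure of its complement.
Let $c\subset\partial U$ be a non-separating simple closed curve such that
\begin{equation}\label{eq:parity}
x\cdot c\equiv\lk(x,O)\pmod 2\qquad\text{for every loop }x\subset\partial U.
\end{equation}
Let $\beta\subset V$ be a band from $c$ to $O$. Thus $\beta$ is a rectangle which meets $\partial U$ in one end, an arc of $c$,
and meets $O$ in the opposite end. We denote the latter end by $\check\delta$. Let $k$ be the union of
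$c\setminus\beta$ and the two long sides of $\beta$. The preimages $K=\pi^{-1}(k)$ and $\delta=\pi^{-1}(\check\delta)$
form a marked strongly invertible knot, which we say is {\it associated with} $(U,c,\beta)$. Note that $\check K$ is isotopic to $c$.

Thicken $\beta$ to a ball $N\subset V$ such that $N\cap O=\check\delta$, the other three sides of $\beta$ lie in $\partial N$, and
$N\cap U$ is a disk. Put
\[
\tilde U=\pi^{-1}(U),\qquad \tilde N=\pi^{-1}(N),\qquad M=\tilde U\cup\tilde N .
\]
We check that $M$ is a chamber. By \eqref{eq:parity}, $\tilde U$ is a connected handlebody, every loop in $\partial\tilde U$ crosses $\pi^{-1}(c)$ an even
number of times, and every path in $\partial \tilde U$ from a point to its image under $h$ crosses it an odd number of times.
Hence $\pi^{-1}(c)$ divides $\partial\tilde U$ into two surfaces $R$ and $h(R)$, each a copy of $\partial U$ cut along $c$.

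The ball $\tilde N$ is a $1$-handle $D^2\times[-1,1]$ on which $h(x,y,t)=(x,-y,-t)$, and $\pi^{-1}(\beta)=\{y=0\}$.
So $K$ cuts $\partial D^2\times[-1,1]$ into two strips, which are exchanged by $h$. One of them abuts on $R$ at $t=1$.
Applying $h$, we see that the other abuts on $h(R)$ at $t=-1$. Hence the first strip has both ends on $R$.
Its union with $R$ (minus the feet of the handle) is a Seifert surface $F$ for $K$, and $\partial M=F\cup h(F)$.
Thus $M$ is a chamber and a handlebody. Since $\chi(F)=\chi(\partial U)-1$, we have $g(F)=g(U)$, the genus of $U$.

\begin{proposition}\label{prop:formula}
Let $(K,h,\delta)$ be associated with $(U,c,\beta)$, and suppose that $g(K)=g(U)$. Then the following hold.
\begin{enumerate}
\item $g(K,h,\delta)=1-\chi(U,c)$.
\item $g(K,h,\delta^c)\ge-\chi(V,c\cup O)$, with equality if $\beta$ is contained in an optimal surface for $(V,c\cup O)$.
\end{enumerate}
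\end{proposition}

\begin{proof}
The chambers $M$ and $M^c$ are minimal, so Lemma \ref{lem:chamber} applies to both.

(1) The disk $U\cap N$ has one state, and it cuts $(\pi(M),\check K)$ into $(U,c)$ and $(N,\partial\beta)$.
Since $\chi(N,\partial\beta)=1$, Lemma \ref{lem:cut} gives $\chi(\pi(M),\check K)=\chi(U,c)$.

(2) If $\Sigma$ is a spanning surface for $(\pi(M^c),k\cup\check\delta^c)$, then $\Sigma\cup\beta$ is one for
$(V,c\cup O)$, and $\chi(\Sigma\cup\beta)=\chi(\Sigma)-1$. This gives the inequality.
If $\beta$ lies in an optimal surface $B$, take $N$ so thin that $N\cap B=\beta$. Then $\Sigma=\cl(B\setminus\beta)$ gives equality.
\end{proof}

\section{Knots of genus one}\label{sec:genus-one}

In this section $V$ is a tubular neighborhood of $O$, so that $U$ is also a solid torus. We write $(p,q)$ for the slope on
$\partial U$ which winds $p$ times in $U$ and $q$ times in $V$; it is defined up to an overall sign.
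A curve of slope $(p,q)$ with $p$ even satisfies \eqref{eq:parity}.

\subsection{The tree of even slopes}
The results of this subsection are essentially due to Bredon and Wood \cite{Bredon-Wood}; the tree is called the M\"obius band tree in
\cite{Bartolini}. We include proofs in the form that we need.

Let $\TT$ be the graph whose vertices are the slopes $(p,q)$ with $p$ even, two slopes being adjacent if their intersection number is $\pm2$.
For $m\ge1$, the neighbors of $(2m,q)$ are the slopes $(2m',q')$ with $mq'-m'q=1$ and $q'$ odd.
The integers $m'$ which occur fill one residue class modulo $2m$. This class does not contain $\pm m$, because $q'\mp q$ is even.
So exactly one neighbor has $|m'|\le m$, and it has $|m'|<m$. It follows that $\TT$ is a tree, with root $o=(0,1)$.
The neighbors of $o$ are the slopes $(2,q)$, and every vertex has neighbors with arbitrarily large $|q'|$.
The vertices $(2j,1)$, $j\in\ZZ$, form a line $\Lambda$ through $o$. Let $d$ be the distance in $\TT$.

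\begin{lemma}\label{lem:BW}
For every vertex $c$ of $\TT$,
\[
\chi(U,c)=1-d(c,o)\qquad\text{and}\qquad\chi(V,c\cup O)=-d(c,\Lambda).
\]
Moreover, there is an optimal surface for $(V,c\cup O)$ which contains a radius of a meridian disk of $V$.
\end{lemma}

\begin{proof}
Foliate the complement of the core in $U$, and in $V$, by concentric tori.
Curves of adjacent slopes on two such tori are joined by a surface with a single saddle, of Euler characteristic $-1$.
Stack such surfaces along the geodesic from $c$ to $o$ and finish with a meridian disk of $U$;
or stack them along the geodesic from $c$ to $\Lambda$ and finish with an annulus running to $O$.
This gives spanning surfaces with the stated Euler characteristics. The second one contains an arc from $c$ to $O$ transverse to the tori,
and a level-preserving isotopy turns that arc into a radius.

Now let $\Sigma$ be any spanning surface. It is connected, since $c\ne0$ in $H_1(V;\ZZ/2)$ in the second case.
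Put $\Sigma$ in Morse position with respect to the tori, with distinct critical levels. Each regular level of $\Sigma$ is homologous to $c$ modulo $2$.
So it contains essential curves, and their common slope is a vertex of $\TT$. Near the core this slope is $o$ in the first case,
and lies in $\Lambda$ in the second.

The curves just above and just below a critical level can be made disjoint in the torus, unless the critical point is a saddle whose band
joins the two opposite sides of one curve. So the slope changes only at such a saddle. There it changes to an adjacent slope,
and the critical level contains a one-sided loop of $\Sigma$.
Hence $\Sigma$ contains $d(c,o)$, respectively $d(c,\Lambda)$, disjoint one-sided loops.
As $\Sigma$ has one, respectively two, boundary components, the upper bounds for $\chi(\Sigma)$ follow.
\end{proof}

\subsection{The examples}
Fix integers $a\ge b\ge1$. Starting from $o$, walk $a-b$ steps along $\Lambda$ and then $b$ steps away from $\Lambda$, without backtracking.
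We arrive at a vertex $c=(2m,q)$, $m\ge1$, with
\[
d(c,o)=a,\qquad d(c,\Lambda)=b .
\]
The last step can be chosen so that $|q|$ is as large as we please, and we assume $|q|\ge5$. If $a\ge2$, then $m\ge2$.
Let $B$ be the optimal surface in Lemma \ref{lem:BW}, and let $\beta$ be a neighborhood in $B$ of the radius.
Let $(K,h,\delta)$ be associated with $(U,c,\beta)$.

\begin{proposition}\label{prop:genus-one}
The genus triple of $(K,h,\delta)$ is $(1,a,b)$. The chambers $M$ and $M^c$ are handlebodies, and the Seifert matrix of $F$
has non-zero determinant. If $a\ge2$, then $K$ is hyperbolic.
\end{proposition}

\begin{proof}
The solid tori $\tilde U$ and $\tilde V=\pi^{-1}(V)$ form a Heegaard splitting of $S^3$. Let $C$ be an invariant core of $\tilde U$.
The surface $R$ is an annulus, whose core $\alpha$ winds $m$ times in $\tilde U$ and $q$ times in $\tilde V$.
The core $e$ of the handle $\tilde N$ is a diameter of a meridian disk of $\tilde V$, and it joins the two components of $\partial R$.
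In particular, $M^c=\cl(\tilde V\setminus\tilde N)$ is a handlebody.

Let $e'$ be any spanning arc of $R$ with $\partial e'=\partial e$, and let $\eta=e\cup e'$. Since $h$ reverses $e$, the $1$-cycle
$\eta+h(\eta)$ is the loop $\xi=e'\cup h(e')$ on $\partial\tilde U$. Since $h$ preserves the orientations of $S^3$ and $C$,
we have $\lk(C,\xi)=2\lk(C,\eta)$. The loop $\xi$ crosses $\alpha$ once. So if it winds $m'$ times in $\tilde U$ and
$q'=\lk(C,\xi)$ times in $\tilde V$, then $mq'-m'q=\pm1$. Therefore
\begin{equation}\label{eq:lk}
2m\,\lk(C,\eta)\equiv\pm1\pmod q .
\end{equation}

After $e$ is pushed onto the strip, $\alpha$ and $\eta$ form a basis of $H_1(F)$.
The push-off of $\alpha$ into $\tilde U$ has linking number $\pm mq$ with $\alpha$, and $x=m\lk(C,\eta)$ with $\eta$.
So the Seifert matrix $A$ has $\pm mq$ as a diagonal entry, and $x$ and $x\pm1$ as off-diagonal entries. By \eqref{eq:lk},
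\[
4\det A\equiv-2x(2x\pm2)\equiv 1\ \text{ or }\ -3\pmod q .
\]
As $|q|\ge5$, we get $\det A\ne0$, and so $g(K)=1$. The two equivariant genera are now given by Proposition \ref{prop:formula} and Lemma \ref{lem:BW}.

Suppose that $a\ge2$. Then $K$ is not fibered, because the equivariant genera of a fibered knot equal its genus
\cite[Proposition 1.5]{HHS1}. So $K$ is not a torus knot. Assume that it is a satellite knot, and let $T$ be as in Lemma \ref{lem:torus}.

\begin{claim}
Every component of $T\cap\partial M$ is isotopic in $F$ or $h(F)$ to $\alpha$ or $h(\alpha)$.
\end{claim}

Let $Q$ be a component of $T\cap M$, and let $D$ be a cocore of $\tilde N$. Cutting along $D$ turns $M$, $F$ and $h(F)$ into
$\tilde U$, $R$ and $h(R)$. Isotope $\partial Q$ in the walls so that it meets $\partial D$ minimally.
It suffices to show that $\partial Q\cap\partial D=\emptyset$, so suppose not.

Each component of $\partial Q$ is an essential non-peripheral curve in a once-punctured torus, and so it crosses $\partial D$ always in the same direction.
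Remove the circles of $Q\cap D$ by an isotopy. No arc of $Q\cap D$ is inessential in $Q$, since an outermost one would cut off
a subarc of $\partial Q$ which leaves $D$ and returns on the same side. Hence $D$ cuts $Q$ into rectangles, which are properly embedded in $\tilde U$.

If $\partial Q$ meets both walls, then the boundary of a rectangle crosses $\alpha$ algebraically once. This forces $m=1$, a contradiction.
If $\partial Q$ lies in one wall, then an outermost arc in $D$ gives a boundary compression of $Q$ towards that wall.
As the wall is incompressible and $M$ is irreducible, $Q$ is boundary-parallel, again a contradiction. This proves the claim.

\smallskip
We may thus assume that $T\cap\partial M$ consists of core curves of $R$ and $h(R)$. Let $Q$ now be a component of $T\cap M^c$.
It is an incompressible annulus in the solid torus $\tilde V$, so it is parallel to an annulus $Q'\subset\partial\tilde V$.
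Since $Q$ is not boundary-parallel in $M^c$, the region between $Q$ and $Q'$ contains $\tilde N$.
Then $e$ is homotopic in $\tilde V$, relative to its ends, into $Q'$. The annulus $Q'$ contains $\partial R$, so it
deformation retracts onto $R$ or $h(R)$. Applying $h$ if necessary, we find that $e$ is homotopic in $\tilde V$ to a spanning arc $e'$ of $R$.
But then $\lk(C,e\cup e')=0$, which contradicts \eqref{eq:lk}.
\end{proof}

Here $\check K$ is the torus knot of type $(2m,q)$. Its crosscap number is $a$ by Teragaito's formula \cite{Teragaito}, so for the arc $\delta$
these examples attain the lower bound of \cite[Corollary 4.2]{HHS1}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

To pass to higher genus we attach bands along complicated arcs. These are provided by the following special case of
\cite[Theorem 1.1]{Myers}.

\begin{theorem}[Myers]\label{thm:Myers}
Let $X$ be a compact connected orientable $3$-manifold with no sphere in its boundary. Every non-empty system of disjoint proper arcs in $X$
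is homotopic, relative to its ends, to such a system whose exterior $Y$ has the following properties:
$Y$ is irreducible and boundary-irreducible, and every incompressible annulus or torus in $Y$ is boundary-parallel.
\end{theorem}

\begin{proposition}\label{prop:raise}
Let $(K,h,\delta)$ have genus triple $(g,a,b)$ with $g\ge1$. Suppose that it has a chamber $M$ such that $M$ and $M^c$ are handlebodies and
the Seifert matrix $A$ of a wall $F$ has non-zero determinant. Then, for every $r\ge1$, the triple $(g+r,a+r,b+r)$ is realized by
infinitely many hyperbolic knots.
\end{proposition}

\begin{proof}
Since $\det A\neq0$, the chamber $M$ is minimal. Let $E$ be an invariant exterior of $K$, and put $M_1=M\cap E$ and $F_1=F\cap E$.
Let $F_2\subset M^c\cap E$ be a nearby parallel copy of $F_1$, and $X\cong F_1\times I$ the region between them. Then
\[
E=M_1\cup X\cup M_2\cup h(X),
\]
where $M_2\cong M^c$ lies between $F_2$ and $h(F_2)$. Extending $M_2$ radially to $K$, we obtain a minimal chamber $\hat M_2$ for $(K,h,\delta^c)$.

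Choose points $x_1,y_1,\dots,x_r,y_r$, in this order, on one component of $K\setminus\Fix(h)$.
Join $x_i$ to $h(y_i)$ by disjoint arcs $e_i$ which are radial in the tubular neighborhood of $K$ and otherwise lie in $X$.
We choose them so that their exterior $Y$ in $X$ is as in Theorem \ref{thm:Myers}.
Let $\beta_i$ be a band with core $e_i$, attached to $K$ so that $F\cup\beta_i$ is orientable. Give each $\beta_i$ a further $n$ full twists, and put
\[
F'=F\cup\bigcup_{i=1}^r\bigl(\beta_i\cup h(\beta_i)\bigr),\qquad K_n=\partial F' .
\]
The ends of $e_i$ and $h(e_i)$ alternate on $K$, and no other two of the $2r$ arcs have alternating ends.
So $K_n$ is a knot and $g(F')=g+r$. The knot $K_n$ is $h$-invariant and has the same half-axes $\delta$ and $\delta^c$ as $K$.

Extend a basis of $H_1(F)$ by one loop through each band. The Seifert matrix $A_n$ of $F'$ has $A$ as its upper left block, and
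$A_n=A_0\pm n(0\oplus I_{2r})$. Thus $\det A_n$ is a polynomial in $n$ with leading term $(\det A)\,n^{2r}$.
From now on we take $n$ so large that $|\det A_n|>1$. Then $g(K_n)=g+r$, and $K_n$ is not fibered, hence not a torus knot.
The $K_n$ include infinitely many knot types, since $\det A_n$ is the leading coefficient of $\Delta_{K_n}$ up to sign.

The interiors of the bands miss both $M$ and $\hat M_2$. Thicken the bands to product handles. Attaching these to $M$ gives a chamber $M'$ for
$(K_n,h,\delta)$, and attaching them to $\hat M_2$ gives a chamber for $(K_n,h,\delta^c)$. The walls have genus $g+r$, so both chambers are minimal.
In each case the quotient has gained $r$ product handles. By Lemmas \ref{lem:chamber} and \ref{lem:cut}, the genus triple of $(K_n,h,\delta)$ is $(g+r,a+r,b+r)$.

The chamber $M'$ is a handlebody. Its complement is the exterior of $M\cup\bigcup_i(e_i\cup h(e_i))$, and so it is homeomorphic to
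\[
W=Y\cup M_2\cup h(Y).
\]
By Lemma \ref{lem:torus}, the next claim implies that $K_n$ is not a satellite knot, and thus completes the proof.

\begin{claim}
$W$ contains no incompressible torus, and every incompressible annulus in $W$ is boundary-parallel.
\end{claim}

Put $P=F_2\cup h(F_2)$. The circle $\partial F_2$ divides $\partial Y$ into $F_2$ and $\partial Y\cap\partial W$, both of positive genus.
The set $M_2\cap\partial W$ is a longitudinal annulus in $\partial E$.

The manifold $W$ is irreducible, since $S^3\setminus W$ is connected. The surface $P$ is incompressible and boundary-incompressible in $E$.
It is therefore incompressible in $W$, and has no boundary-compressing disk in $M_2$.
It has none in $Y$ either: the boundary of such a disk would bound a disk in $\partial Y$, and so its arc in $F_2$ would be inessential.
Hence a compressing disk for $\partial W$ could be moved off $P$. It cannot lie in $M_2$, as $K$ is nontrivial.
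It cannot lie in $Y$ or $h(Y)$, as no disk in $\partial Y$ contains $F_2$. So $W$ is boundary-irreducible.

Let $Q\subset W$ be an incompressible torus, or an incompressible annulus which is not boundary-parallel and hence is boundary-incompressible.
Isotope $Q$ to minimize first $|\partial Q\cap\partial P|$ and then the number of components of $Q\cap P$.
All these components are then essential in both $Q$ and $P$. Suppose that $Q\cap P\ne\emptyset$.
By symmetry we may assume that some component $Q_0$ of $Q\cap Y$ meets $F_2$. It is a rectangle or an annulus.

If $Q_0$ is a rectangle, then $\partial Q_0$ bounds a disk in $\partial Y$, which meets $\partial F_2$ in two arcs.
These arcs cut off either the two sides of $Q_0$ in $F_2$ or the two sides in $\partial W$.
In the first case those sides are inessential in $F_2$. In the second case $|\partial Q\cap\partial P|$ is not minimal.
If $Q_0$ is an annulus, then it is parallel to an annulus in $\partial Y$ which either lies in $F_2$ or has $\partial F_2$ as a core.
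In both cases we can push $Q_0$ through $F_2$ and reduce $Q\cap P$. All cases are contradictory, so $Q\cap P=\emptyset$.

Suppose that $Q\subset Y$; the case $Q\subset h(Y)$ is the same. Then $Q$ is boundary-parallel in $Y$. It is not a torus, because $\partial Y$ is connected of genus at least $2$.
So it is parallel to an annulus in $\partial Y$. This annulus cannot contain $F_2$, and so it lies in $\partial W$, a contradiction.

Finally suppose that $Q\subset M_2$. As $M_2$ is a handlebody, $Q$ is an annulus, and it is bounded by two preferred longitudes of $K$.
An essential annulus in a knot exterior is a decomposing annulus or a cabling annulus, and its boundary slope is never $0$.
So $Q$ is boundary-parallel in $E$. The solid torus of the parallelism cannot contain $F_2$ or $h(F_2)$, which are incompressible of positive genus.
It therefore lies in $M_2$, and $Q$ is boundary-parallel in $W$. This contradiction proves the claim.
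\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequalities $g\le a$ and $g\le b$ are clear. The trivial knot has only the standard strong inversion \cite{Marumoto},
and its genus triple is $(0,0,0)$. So the conditions are necessary.

Let $1\le g\le\min(a,b)$. Exchanging $\delta$ and $\delta^c$ if necessary, we may assume $a\ge b$.
If $g\ge2$, apply Proposition \ref{prop:raise} with $r=g-1$ to a knot with genus triple $(1,a-r,b-r)$ given by Proposition \ref{prop:genus-one}.

If $g=1$ and $a\ge2$, Proposition \ref{prop:genus-one} gives hyperbolic examples in which $\check K$ is a torus knot of type $(2m,q)$
with $|q|$ arbitrarily large. A hyperbolic knot underlies at most four marked strongly invertible knots \cite[Proposition 2.2]{HHS1},
so infinitely many knot types occur.

The remaining triple is $(1,1,1)$. For $n\ge2$, the $2$-bridge knot with continued fraction $[2n,2n]$ is hyperbolic of genus one, and
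by \cite[Theorem 2.4(2.2)]{HHS2} it has a strong inversion for which both equivariant genera are $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:proof-graph}

We first replace $G$ by a more convenient multigraph $\Gamma$. For each vertex $v$ of $G$, take two vertices $v,v'$ joined by one edge.
For each edge $uv$ of $G$, join each of $u,u'$ to each of $v,v'$ by two edges.
Then $\Gamma$ is connected and contains a triangle. Modulo $2$, its adjacency matrix is a permutation matrix.
Let $\nu$ and $\mu$ be the numbers of vertices and edges of $\Gamma$, and let $\iota$ be the largest size of a set of pairwise non-adjacent vertices.
The graph $G$ has $\nu/2$ vertices and the same independence number $\iota$. Hence
\begin{equation}\label{eq:tau}
\nu-2\iota=2\tau(G).
\end{equation}

\subsection{A handlebody built from $\Gamma$}
For each vertex $v$ of $\Gamma$, of valence $d_v$, take an oriented ball $B_v$. Place $d_v$ disjoint disks along the equator of $\partial B_v$,
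one for each edge at $v$. Join each disk to the next by two arcs, one just north and one just south of the equator.
The rest of $\partial B_v$ consists of two polar regions, which we color black, and $d_v$ equatorial rectangles, which we color white.
The boundary of each disk is divided into four arcs, alternately black and white.

For each edge $uv$, identify the corresponding disks of $B_u$ and $B_v$ by an orientation-reversing homeomorphism which takes
{\it black arcs to white arcs} and white arcs to black arcs. We obtain a handlebody $U_0$ with spine $\Gamma$, containing a system $D$ of $\mu$ disks.
The arcs on the balls join up to a closed $1$-manifold $c_0\subset\partial U_0$.

\begin{lemma}\label{lem:sinks}
$\chi(U_0,c_0)=2\iota-\mu$.
\end{lemma}

\begin{proof}
The disk of an edge $uv$ has two states. In one of them the arcs are parallel to the black arcs of $B_u$, that is, to the white arcs of $B_v$;
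we record this state by directing the edge towards $u$. Thus the states of $D$ correspond to the orientations of $\Gamma$.

Fix a state. If $v$ is a sink, then the resulting curves on $\partial B_v$ are two circles parallel to the equator.
Otherwise the curves turn back at each outgoing edge, and their number is the number of outgoing edges.
So the total number of curves is $\mu$ plus twice the number of sinks. These curves bound disjoint disks in the balls.

The sinks of an orientation are pairwise non-adjacent, and any set of pairwise non-adjacent vertices consists of sinks for some orientation.
Lemma \ref{lem:cut}, with $j=2\mu$, now gives $\chi(U_0,c_0)=(\mu+2\iota)-2\mu$.
\end{proof}

Let $t+1$ be the number of components of $c_0$. Attach $t$ product handles to $(U_0,c_0)$ so as to obtain a pair $(U,c)$ with $c$ connected. Then
\begin{equation}\label{eq:U}
g(U)=\mu-\nu+1+t,\qquad \chi(U,c)=2\iota-\mu-t .
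\end{equation}
Let $\varepsilon:H_1(U)\to\ZZ/2$ be the intersection number with a spanning surface. For loops $x\subset\partial U$ we have $\varepsilon(x)=x\cdot c$.
Along a loop in $\partial U_0$, the color changes exactly at $c_0$ and at $\partial D$. So on a cycle of $\Gamma$, the value of $\varepsilon$ is the length modulo $2$.
In particular $\varepsilon\ne0$, and $c$ is non-separating.

Embed $U$ in $S^3/h\setminus O$ so that $\lk(x,O)\equiv\varepsilon(x)\pmod 2$. To do so, choose a maximal tree in a spine of $U$,
and hook each remaining edge around $O$ once or not at all. Then \eqref{eq:parity} holds. Choose any band $\beta$, and let $K$, $M$ and $F$ be as in
Section \ref{sec:construction}.

\subsection{Minimality of the wall}
To apply Proposition \ref{prop:formula} we must arrange that $g(K)=g(U)$.

\begin{lemma}\label{lem:homology}
The inclusion induces an isomorphism $H_1(F;\QQ)\to H_1(M;\QQ)$.
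\end{lemma}

\begin{proof}
It is enough to show that $H_*(M,F)=0$ with $\ZZ/2$ coefficients, which we use throughout the proof.
Product handles do not affect this homology. So we may replace $(M,F)$ by $(\tilde U_0,R_0)$, where $\tilde U_0=\pi^{-1}(U_0)$ and
$R_0$ is the corresponding half of $\partial\tilde U_0\setminus\pi^{-1}(c_0)$, closed up.

Each $B_v$ has two lifts. On one of them, $B_v^+$, the surface $R_0$ is the black part; on the other, $B_v^-$, it is the white part.
The disk of an edge $uv$ lifts to a disk between $B_u^+$ and $B_v^-$ and a disk between $B_v^+$ and $B_u^-$.
Relative to $R_0$, all these balls and disks have homology only in degree $1$. Its dimension is $1$ for a disk, $1$ for $B_v^+$, and $d_v-1$ for $B_v^-$.
By the Mayer--Vietoris sequence, we must show that
\[
\phi:\bigoplus_{\text{disks }\tilde D}H_1(\tilde D,\tilde D\cap R_0)\longrightarrow
\bigoplus_{\text{balls }\tilde B}H_1(\tilde B,\tilde B\cap R_0)
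\]
is bijective. Both sides have dimension $2\mu$.

In $B_v^-$, the generator of a disk maps to a path joining two consecutive white rectangles. So an element of $\ker\phi$ has
the same coefficient, say $z_v$, on all disks of $B_v^-$. In $B_u^+$, the generator of each disk maps to a path joining the two polar regions.
So $\sum_v a_{uv}z_v=0$ for all $u$, where $(a_{uv})$ is the adjacency matrix of $\Gamma$. This matrix is invertible modulo $2$. Hence all $z_v$ vanish, and $\phi$ is injective.
\end{proof}

Consider the disks of $D$, the cocores of the $t$ product handles, and the disk $U\cap N$. Their lifts $\tilde D_1,\tilde D_2,\dots$ cut $M$ into balls.
Insert $n$ right-handed full twists at each of these disks. In the quotient, this twists the band $\beta$ and changes $c$ by a homeomorphism of $U$
which acts trivially on $H_1(U)$. So \eqref{eq:parity} and \eqref{eq:U} persist. Let $(K_n,h,\delta)$ be the associated knot.
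The Seifert form of its wall is
\[
\theta_n(x,y)=\theta_0(x,y)\pm n\sum_i(x\cdot\tilde D_i)(y\cdot\tilde D_i)\qquad(x,y\in H_1(F)).
\]
The sum is a positive definite form on $H_1(M;\QQ)$, because the disks cut $M$ into balls. By Lemma \ref{lem:homology}, it is positive definite on $H_1(F;\QQ)$.
Hence $\det\theta_n$ is a polynomial in $n$ of degree exactly $2g(U)$, and it is non-zero for some $n$ with $0\le n\le2g(U)$.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
For such an $n$ we have $\deg\Delta_{K_n}=2g(U)$, and so $g(K_n)=g(U)$. By Proposition \ref{prop:formula}(1), \eqref{eq:U} and \eqref{eq:tau},
\[
g(K_n,h,\delta)-g(K_n)=(1-2\iota+\mu+t)-(\mu-\nu+1+t)=2\tau(G).
\]

It remains to bound the running time. The numbers $\nu$, $\mu$, $t$ and $n$ are linearly bounded in the size of $G$.
Draw $O$ as a line in the plane. Draw a spine of $U$ on one side of it, apart from the hooks around $O$, with polynomially many crossings.
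Each edge of the spine carries at most four strands of $k$, and each ball $B_v$ carries $2d_v$ arcs and some feet of product handles.
So we obtain a diagram of $k\cup O$ in polynomial time. Doubling it across the line gives a transvergent diagram of $K_n$.
The Alexander polynomial can be computed from a diagram in polynomial time, so a suitable $n$ is found by trying the $2g(U)+1$ values.
\end{proof}

\section{Complexity of the equivariant genus}\label{sec:complexity}

\begin{proof}[Proof of Corollary \ref{cor:NP}]
Deciding whether $\tau(G)\le s$ is NP-complete \cite{Karp}. We may restrict to connected graphs, since adding a vertex adjacent to all others raises $\tau$ by one.
For the knot of Theorem \ref{thm:graph}, the inequality $\tau(G)\le s$ is equivalent to
$g(K,h,\delta)\le\frac12\deg\Delta_K+2s$.
\end{proof}

Several genus problems were already known to be NP-hard. Agol, Hass and Thurston \cite{AHT} proved this for the genus of a knot in a variable $3$-manifold,
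Lackenby \cite{Lackenby1} for the genus of an unoriented link in $S^3$, and Burton, de Mesmay and Wagner \cite{BMW} for non-orientable surfaces in $3$-manifolds.
In those reductions the difficulty lies in choosing a homology class. Here all the competing surfaces are Seifert surfaces of one knot in $S^3$.

The contrast with the usual genus is sharp. For knots in $S^3$, lower bounds for $g(K)$ have certificates which can be checked in polynomial time
\cite{Lackenby2}. By Corollary \ref{cor:NP}, the true inequalities $g(K,h,\delta)\ge n$ cannot all have such certificates, unless $\mathrm{NP}=\text{co-NP}$.
Theorem \ref{thm:graph} also transfers every inapproximability result for vertex cover to the gap $g(K,h,\delta)-g(K)$.
For example, the gap is NP-hard to approximate within a factor $1.36$ by \cite{Dinur-Safra}; the recent preprint \cite{OpenAI} announces the same for vertex cover with every factor below $2$.

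Our results do not settle \cite[Question 6.1]{HHS1} in full, since an invariant which is itself hard to compute might still determine the equivariant genus.
The real Floer theories of Xiao \cite{Xiao} and of Binns, Guth and Xiao \cite{BGX} are combinatorially computable, although it is observed in \cite{BGX} that
real knot Floer homology does not detect the equivariant genus in the most direct way.

We have also not proved membership in NP. Moreover, Theorem \ref{thm:main} concerns one strong inversion, whereas a hyperbolic knot may have two.
We close with these two points.

\begin{question}
Is the problem in Corollary \ref{cor:NP} in NP? Is every triple $(g,a,b)$ with $1\le g\le\min(a,b)$ realized by a hyperbolic knot
which has only one strong inversion up to equivalence?
\end{question}

\end{document}
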